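\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loi}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\uo}{\underline\omega}
\newcommand{\oo}{\overline\omega}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{dem}[1][]{\par\medskip\noindent{\bf Proof#1. }}{\hfill\rule{2mm}{2mm}\par\medskip}

\begin{document}
\title{\bf Optimal identification of the multiscale fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
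\maketitle

\noindent Abstract: A multiscale fractional Brownian motion is observed at $N$ times with step $\Delta_N\to0$, over a duration $T_N=N\Delta_N\to\infty$. No other relation between $N$ and $\Delta_N$ is assumed. We first show that the functional central limit theorem of Bardet and Bertrand for the wavelet variance holds if and only if $N\Delta_N^{3+4H_K}\to0$, where $H_K$ is the high-frequency Hurst index. After an explicit change of centering, it always holds. We then find the limit of the likelihood ratio and the local asymptotic minimax risk of every parameter, constants included. The optimal rate for a change frequency is $T_N$ where the spectral density jumps and $T_N^{1/3}$ where it is continuous; the previous rate for this model was $T_N^{1/4}$. At a jump, the limit likelihood ratio is a smooth process built from a confluent hypergeometric function. Lastly, the number of changes is estimated consistently.

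\medskip
\noindent{\em Keywords:} Aliasing; Bayes estimator; Detection of change; Fractional Brownian motion; Minimax risk; Wavelet analysis.

\section{Introduction}

The fractional Brownian motion (F.B.M.) of Mandelbrot and Van Ness (1968) describes all time scales with a single Hurst index. Some data require several indices, a well-known example being the postural sway studied by Collins and de Luca (1993). In the multiscale fractional Brownian motion, or $(M_K)$-F.B.M., the spectral density follows a different power law on each of $K+1$ bands. The statistical problem is to recover the indices $H_j$, the scales $\sigma_j$ and the change frequencies $\omega_j$ from one path, sampled at step $\Delta_N$ up to time $T_N=N\Delta_N$.

Bardet and Bertrand (2007) treated this problem by wavelet analysis. Their main result, Theorem 3.1, is a functional central limit theorem for the empirical wavelet variance when $T_N\to\infty$ and $N\Delta_N^2\to0$. From it they derive the rate $T_N^{1/2}$ for $(H_j,\sigma_j)$ and the rate $T_N^{1/4}$ for $\omega_j$, provided that the changes are far enough apart. Bardet and Bertrand (2010) obtained a central limit theorem at a fixed scale for general spectral densities and random times, with a slightly different quadrature. For regular sampling their condition is, at best, $N\Delta_N^{2+H_K}\to0$. This leaves two questions: which condition on the step is really needed, and how accurately can the parameters be estimated?

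Likelihood theory answers the second question in neighbouring models. Brouste and Fukasawa (2018) proved local asymptotic normality for the F.B.M. at high frequency, with a non-diagonal rate matrix that we borrow. Chong and Mies (2025) extended this to stationary Gaussian arrays. Their spectral densities are continuously differentiable away from the origin, which excludes frequency changes. The closest work on discontinuities is that of Taniguchi (2008), for a fixed stationary Gaussian sequence with piecewise continuous spectral density. He showed that local asymptotic normality fails and that Bayes estimators are efficient, so these phenomena are not new. We use none of his results, and we have not been able to compare the form of his limit process with ours. In threshold regression, Hidalgo, Lee and Seo (2019) found a cube-root rate for least squares when the regression function is continuous but this is not imposed. The same mechanism appears below.

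Here we answer both questions, assuming only $\Delta_N\to0$ and $T_N\to\infty$. The central limit theorem of 2007 holds exactly when $N\Delta_N^{3+4H_K}\to0$, and a corrected version needs no such condition. The optimal rates are $T_N^{1/2}$ for the lower bands, $N^{1/2}$ for $H_K$, and $T_N$ or $T_N^{1/3}$ for $\omega_j$, according as the spectral density jumps at $\omega_j$ or not. One estimator attains all these rates, without knowing the type of the changes and without any spacing condition. We also identify the minimax constant in each case. For instance, with $\Delta_N=N^{-\varepsilon}$ a jump is located at the rate $N^{1-\varepsilon}$, whereas the rate $T_N^{1/4}$ is $o(N^{1/8})$ under the conditions of 2007.

Section 2 describes the model and settles the discretization problem. Section 3 gives the limit likelihood ratio, the estimators, the minimax risks and the estimation of $K$. All proofs are in the appendix.

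\section{The multiscale fractional Brownian motion and its wavelet variance}

\subsection{The model and the observations}

Let $0=\omega_0<\omega_1<\dots<\omega_K<\omega_{K+1}=\infty$, $H_j\in(0,1)$ and $\sigma_j>0$. Put $s_j=\log\sigma_j^2$, $p_j=(H_j,s_j)$ and $\theta=(p_0,\dots,p_K,\omega_1,\dots,\omega_K)$. The $(M_K)$-F.B.M. is the real centered Gaussian process
\[
X(t)=\int_\R(e^{it\xi}-1)f_\theta(\xi)^{1/2}\,W(d\xi),\qquad
f_\theta(\xi)=\frac{\sigma_j^2}{|\xi|^{2H_j+1}}\quad\text{for }\omega_j\le|\xi|<\omega_{j+1},
\]
where $W$ is a Hermitian white noise with $\E|W(d\xi)|^2=d\xi$. We observe $X(0),X(\Delta_N),\dots,X(N\Delta_N)$, and we write $\Delta=\Delta_N$ and $T=N\Delta$. The following assumption is in force throughout.

\medskip
\noindent{\bf Assumption (S):} {\em $\Delta\to0$ and $T\to\infty$ as $N\to\infty$.}

\medskip
\noindent Sampling replaces $f_\theta$ by the aliased density $f_\theta^\Delta(\xi)=\sum_{l\in\Z}f_\theta(\xi+2\pi l/\Delta)$.

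\subsection{The exact effect of discretization}

We keep the wavelet and the statistic of Bardet and Bertrand (2007).

\medskip
\noindent{\bf Assumption (A1):} {\em $\psi\neq0$ is a real Schwartz function, and $\widehat\psi(\xi)=\int e^{-i\xi t}\psi(t)dt$ is even and supported in $\{\alpha\le|\xi|\le\beta\}$, with $0<\alpha<\beta=\max\operatorname{supp}\widehat\psi$.}

\medskip
\noindent Fix $r\in(0,1/3)$ and $0<a_{min}<a_{max}$. For $a\in[a_{min},a_{max}]$, let $D_N(a)=\{[rN/a],\dots,[(1-r)N/a]\}$ and
\[
e_X(a,b)=\frac{\Delta}{\sqrt a}\sum_{p=0}^{N-1}\psi\Big(\frac{p\Delta}a-b\Big)X(p\Delta),\qquad
J_N(a)=\frac1{|D_N(a)|}\sum_{k\in D_N(a)}e_X^2(a,k\Delta).
\]
The wavelet variance and its aliased version are
\[
\mathcal I_\theta(a)=a\int_\R\widehat\psi(a\xi)^2f_\theta(\xi)\,d\xi,\qquad
\mathcal I^\Delta_\theta(a)=a\int_\R\widehat\psi(a\xi)^2f^\Delta_\theta(\xi)\,d\xi .
\]
Let $Z$ be the limit process of that paper, that is, the continuous centered Gaussian process with
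\[
\cov(Z(a),Z(a'))=\frac{4\pi aa'}{(1-2r)\,\mathcal I_\theta(a)\mathcal I_\theta(a')}\int_\R\widehat\psi(a\xi)^2\,\widehat\psi(a'\xi)^2f_\theta(\xi)^2\,d\xi .
\]

\begin{Theo}\label{T1}
Under Assumptions (S) and (A1), for the uniform norm on $[a_{min},a_{max}]$,
\begin{equation}\label{clt}
\sqrt T\,\big(\log J_N-\log\mathcal I^\Delta_\theta\big)\loi Z .
\end{equation}
Moreover, uniformly in $a$,
\begin{equation}\label{bias}
\log\frac{\mathcal I_\theta^\Delta(a)}{\mathcal I_\theta(a)}=\Delta^{1+2H_K}\big(b(a)+o(1)\big),\qquad
b(a)=\frac{2\sigma_K^2\,\zeta(1+2H_K)\,\|\widehat\psi\|_{L^2}^2}{(2\pi)^{1+2H_K}\,\mathcal I_\theta(a)}>0,
\end{equation}
where $\zeta$ is the Riemann zeta function. Hence $\sqrt T(\log J_N-\log\mathcal I_\theta)\loi Z$ if and only if $N\Delta^{3+4H_K}\to0$. If $N\Delta^{3+4H_K}\to c<\infty$, the limit is $Z+\sqrt c\,b$.
\end{Theo}

\begin{rem}
The condition $N\Delta^2\to0$ restricted the rate $\sqrt T$ to $o(N^{1/4})$. With the original centering, the true restriction is $o(N^{(1+2H_K)/(3+4H_K)})$. In (\ref{clt}) every diverging rate $o(N^{1/2})$ is allowed.
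\end{rem}

\section{Optimal identification of the parameters}

A fixed wavelet averages $f_\theta$ over a band of fixed width, whereas the data resolve frequencies down to $1/T$. To use this resolution we turn to the likelihood $L_N(\theta)$ of the observations.

Fix $\delta\in(0,1/2)$ and $0<\uo<\oo$, and put
\[
\Theta_K=\big\{\theta:\ \delta<H_j<1-\delta,\ |s_j|<1/\delta\ \ (0\le j\le K),\quad \uo<\omega_1<\dots<\omega_K<\oo\big\}.
\]
Let $\Theta_K^*$ be the open subset on which all the changes are real, that is, $p_j\ne p_{j-1}$ for $1\le j\le K$. The $j$-th change is described by
\[
\gamma_j(\theta)=\frac1{2\pi}\log\frac{f_\theta(\omega_j+)}{f_\theta(\omega_j-)},\qquad
\kappa_j(\theta)=\frac{H_j-H_{j-1}}{\pi\omega_j}=-\frac{\partial\gamma_j}{\partial\omega_j}.
\]
We call it a {\em jump} if $\gamma_j\ne0$, and a {\em kink} if $\gamma_j=0$. On $\Theta_K^*$, a kink has $\kappa_j\neq0$. In both cases the accuracy for $\omega_j$ will be
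\[
\rho_j^*(\theta)=\frac1{T\gamma_j(\theta)^2+T^{1/3}} .
\]

\subsection{The limit of the likelihood ratio}

Let $u=(u_0,\dots,u_K,z_1,\dots,z_K)$, with $u_j=(x_j,y_j)$. Given positive numbers $\rho_j=\rho_{j,N}$, define the matrix $R_N$ by saying that $\theta'=\theta+R_Nu$ means
\[
p_j'=p_j+\frac{u_j}{\sqrt T}\ \ (j<K),\qquad H_K'=H_K+\frac{x_K}{\sqrt N},\qquad
s_K'=s_K+\frac{y_K+2x_K\log(1/\Delta)}{\sqrt N},\qquad\omega_j'=\omega_j+\rho_jz_j .
\]
For the minimax results we must let the true parameter depend on $N$.

\medskip
\noindent{\bf Assumption (R):} {\em The true parameter $\theta_N$ converges to $\theta\in\Theta_K^*$. At a jump of $\theta$, $\rho_j=1/T$. At a kink of $\theta$,}
\[
\sqrt{2\pi T\rho_j}\ \gamma_j(\theta_N)\to\mu_j,\qquad-\sqrt{2\pi T\rho_j^3}\ \kappa_j(\theta)\to\nu_j,\qquad(\mu_j,\nu_j)\in\R^2\setminus\{0\}.
\]
This assumption implies $\rho_j\asymp\rho_j^*(\theta_N)$. Conversely, every sequence converging in $\Theta_K^*$ has a subsequence satisfying (R), with $\rho_j=\rho_j^*(\theta_N)$ at the kinks. All our proofs apply along subsequences.

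The limit has three kinds of factors. For the bands, put $F_H(\lambda)=\sum_{l\in\Z}|\lambda+2\pi l|^{-1-2H}$ and define the positive definite matrices
\[
\Gamma_j=\frac1{2\pi}\int_{\omega_j}^{\omega_{j+1}}\binom{-2\log\xi}{1}^{\otimes2}d\xi\quad(j<K),\qquad
\Gamma_K=\frac1{2\pi}\int_0^\pi\binom{\partial_H\log F_{H_K}(\lambda)}1^{\otimes2}d\lambda .
\]
For the kinks, let $\mathbb B$ be a two-sided Brownian motion and
\[
\Lambda^{\rm kink}_{\mu,\nu}(z)=\exp\Big(\int_0^z(\mu+\nu x)\,d\mathbb B(x)-\frac12\Big|\int_0^z(\mu+\nu x)^2dx\Big|\Big).
\]
For the jumps, let $\mathbb W$ be a circular complex white noise on $\R$ with $\E|\mathbb W(dx)|^2=dx$. For $\gamma\ne0$ put
\begin{gather*}
\Phi_\gamma(x)=\int_0^1\Big(\frac s{1-s}\Big)^{i\gamma}e^{isx}\,ds=\frac{\pi\gamma}{\sinh\pi\gamma}\ {}_1F_1(1+i\gamma;2;ix),\\
\mathcal G_\gamma(v)=\Big(\frac{\sinh\pi\gamma}{2\pi^2\gamma}\Big)^{1/2}\int_\R e^{\frac\pi2\gamma\sgn x}\,\Phi_\gamma(x-v)\,\mathbb W(dx),\qquad
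\Lambda^{\rm jump}_\gamma(z)=\exp\Big(\gamma\int_0^z\big(1-|\mathcal G_\gamma(v)|^2\big)dv\Big).
\end{gather*}

\begin{Theo}\label{T2}
Under Assumptions (S) and (R), the finite-dimensional distributions of $\Lambda_N(u)=L_N(\theta_N+R_Nu)/L_N(\theta_N)$ converge to those of
\[
\Lambda(u)=\prod_{j=0}^K\exp\Big(u_j^\top\Xi_j-\frac12u_j^\top\Gamma_ju_j\Big)\prod_{j\ \rm jump}\Lambda^{\rm jump}_{\gamma_j}(z_j)\prod_{j\ \rm kink}\Lambda^{\rm kink}_{\mu_j,\nu_j}(z_j),
\]
where $\Xi_j\sim\mathcal N(0,\Gamma_j)$ and all the factors are independent.
\end{Theo}

\begin{rem}
If the periodogram ordinates were treated as independent, the log-likelihood at a jump would be a random walk. The true limit has smooth paths. The reason is that the derivative of the covariance matrix with respect to $\omega_j$ has rank two.
\end{rem}

\subsection{Estimation of the parameters}

Our estimator is the posterior mean for the uniform prior,
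\[
\widehat\theta_N=\int_{\Theta_K}\theta\,L_N(\theta)\,d\theta\Big/\int_{\Theta_K}L_N(\theta)\,d\theta .
\]
Put
\[
U_\gamma=\frac{\int z\,\Lambda^{\rm jump}_\gamma(z)\,dz}{\int\Lambda^{\rm jump}_\gamma(z)\,dz},\qquad
V_t=\frac{\int z\,\Lambda^{\rm kink}_{t,1}(z)\,dz}{\int\Lambda^{\rm kink}_{t,1}(z)\,dz}.
\]
The proof below shows that these integrals converge almost surely.

\begin{Theo}\label{T3}
Let Assumption (S) hold.
\begin{enumerate}
\item For every compact $\mathcal C\subset\Theta_K^*$ and every $n\ge1$, with $\rho_j=\rho_j^*(\theta)$,
\[
\limsup_{N\to\infty}\ \sup_{\theta\in\mathcal C}\ \E_\theta\big|R_N^{-1}(\widehat\theta_N-\theta)\big|^n<\infty .
\]
\item Under Assumption (R), $R_N^{-1}(\widehat\theta_N-\theta_N)\loi\int u\Lambda(u)du/\int\Lambda(u)du$, with convergence of all moments. In particular, for a fixed $\theta\in\Theta_K^*$, jointly and with independent limits,
\begin{align*}
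\sqrt T\,(\widehat p_j-p_j)&\loi\mathcal N(0,\Gamma_j^{-1})&&\text{for }j<K,\\
\sqrt N\,\big(\widehat H_K-H_K,\ \widehat s_K-s_K+2(\widehat H_K-H_K)\log\Delta\big)&\loi\mathcal N(0,\Gamma_K^{-1}),\\
T\,(\widehat\omega_j-\omega_j)&\loi U_{\gamma_j}&&\text{at a jump},\\
(2\pi\kappa_j^2T)^{1/3}(\widehat\omega_j-\omega_j)&\loi V_0&&\text{at a kink}.
\end{align*}
\end{enumerate}
\end{Theo}

\subsection{Minimax risks}

For a coordinate $\vartheta$ of $\theta$ and a normalization $v_N$, put
\[
\mathcal R_{N,\varepsilon}=\inf_{\widetilde\vartheta}\ \sup_{|\theta'-\theta|<\varepsilon}v_N^2\,\E_{\theta'}(\widetilde\vartheta-\vartheta')^2,
\]
the infimum being over all estimators. Let $\mathfrak m$ be the minimax quadratic risk for estimating $t\in\R$ from
\begin{equation}\label{wn}
dY(x)=x\,\1_{\{x<t\}}\,dx+d\mathbb B(x),\qquad x\in\R .
\end{equation}
It is a universal constant.

\begin{Theo}\label{T4}
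Under Assumption (S), for every $\theta\in\Theta_K^*$,
\[
\lim_{\varepsilon\to0}\liminf_{N\to\infty}\mathcal R_{N,\varepsilon}=\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathcal R_{N,\varepsilon}=\mathcal V(\theta)\in(0,\infty),
\]
with the following values.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Coordinate $\vartheta$&$v_N$&$\mathcal V(\theta)$\\ \hline
$H_j$, $j<K$&$\sqrt T$&$(\Gamma_j^{-1})_{11}$\\
$s_j$, $j<K$&$\sqrt T$&$(\Gamma_j^{-1})_{22}$\\
$H_K$&$\sqrt N$&$(\Gamma_K^{-1})_{11}$\\
$s_K$&$\sqrt N/\log(1/\Delta)$&$4(\Gamma_K^{-1})_{11}$\\
$\omega_j$ at a jump&$T$&$\E\,U_{\gamma_j}^2$\\
$\omega_j$ at a kink&$T^{1/3}$&$\mathfrak m\,(2\pi\kappa_j^2)^{-2/3}$\\ \hline
\end{tabular}
\end{center}
In the first five cases the value is attained by $\widehat\theta_N$. Moreover $\E\,U_{\gamma_j}^2\ge\gamma_j^{-2}$.
\end{Theo}

\begin{rem}
For $K\ge1$, the optimal variance for $H_0$ is $\pi/(2\omega_1)$. We have no closed form for $\E\,U_\gamma^2$ or $\mathfrak m$. At a kink, $\widehat\omega_j$ has the optimal rate, and the optimal constant is approached by modifications of it which are built in the proof. The cube root is the price of not knowing that $f_\theta$ is continuous at $\omega_j$. If this is known, then $\log\omega_j=(s_j-s_{j-1})/(2H_j-2H_{j-1})$, and Theorem \ref{T3} gives the rate $\sqrt T$.
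\end{rem}

\subsection{The number of frequency changes}

Take $a_{min}<\beta/\oo$ and $a_{max}>\beta/\uo$, and put
\[
\widehat K=\min\Big\{k\ge0:\ \inf_{\theta'\in\overline\Theta_k}\ \sup_{a_{min}\le a\le a_{max}}\big|\log J_N(a)-\log\mathcal I_{\theta'}^\Delta(a)\big|\le T^{-1/4}\Big\},
\]
with $\widehat K=0$ if no such $k$ exists.

\begin{Prop}\label{P1}
Under Assumptions (S) and (A1), $\mathbb P_\theta(\widehat K=K)\to1$ for every $\theta\in\Theta_K^*$. Hence, for a fixed $\theta$, the limit laws of Theorem \ref{T3} remain valid when $\widehat\theta_N$ is computed with $\widehat K$ changes.
\end{Prop}

\appendix
\section{Proofs}

Throughout, $N$ is large, and $c,C$ are positive constants which do not depend on $N$ and may change from line to line.

\subsection{Proof of Theorem \ref{T1}}

{\bf First step: a stationary version of the coefficients.} Put $\psi_a(t)=a^{-1/2}\psi(t/a)$ and $\Omega=\beta/a_{min}$, and suppose $\pi/\Delta>\Omega$. Since $\|X(t)\|_{L^2}\le C(1+|t|)$, the sequence $X(p\Delta)$ has almost surely polynomial growth. Hence
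\[
\tilde e(a,t)=\Delta\sum_{p\in\Z}\psi_a(p\Delta-t)X(p\Delta)
\]
is a smooth function of $(a,t)$. Poisson's formula gives
\[
\Delta\sum_p\psi_a(p\Delta-t)e^{ip\Delta\xi}=\sum_l\widehat{\psi_a}(\xi+2\pi l/\Delta)\,e^{it(\xi+2\pi l/\Delta)} .
\]
The terms on the right have disjoint supports and vanish at $\xi=0$. Therefore
\[
\E\,\tilde e(a,t)\tilde e(a',t')=\int_\R\widehat{\psi_a}(\xi)\widehat{\psi_{a'}}(\xi)e^{i(t-t')\xi}f_\theta^\Delta(\xi)\,d\xi=:c^\Delta_{a,a'}(t-t').
\]
This identity can be differentiated in $a$ and $a'$. So the processes $\tilde e(a,\cdot)$ and $\partial_a\tilde e(a,\cdot)$ are jointly stationary, with spectral densities supported in $[-\Omega,\Omega]$ and bounded uniformly in $a$ and $N$. In particular $\E\sup_a\tilde e(a,t)^2\le C$.

\medskip
\noindent{\bf Second step: reduction to an integral.} If $k\in D_N(a)$ and $p\notin\{0,\dots,N-1\}$, then $|p\Delta-ak\Delta|\ge c(T+|p|\Delta)$. Thus
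\begin{equation}\label{trunc}
\sup_a\max_{k\in D_N(a)}|e_X(a,k\Delta)-\tilde e(a,ak\Delta)|\le C\Delta\sum_{p\in\Z}\frac{|X(p\Delta)|}{(T+|p|\Delta)^4}=O_P(T^{-2}).
\end{equation}
Let $\chi$ be a Schwartz function such that $\widehat\chi$ has compact support and equals $1$ near $[-2\Omega,2\Omega]$. The spectrum of $\tilde e(a,\cdot)^2$ lies in this interval, so $\tilde e(a,\cdot)^2$ is unchanged by convolution with $\chi$. With $I=[rT,(1-r)T]$, this gives
\[
a\Delta\sum_{k\in D_N(a)}\tilde e(a,ak\Delta)^2-\int_I\tilde e(a,t)^2dt=\int_\R\tilde e(a,t)^2\Big[a\Delta\sum_{k\in D_N(a)}\chi(ak\Delta-t)-\1_I(t)\Big]dt .
\]
For small $\Delta$, Poisson's formula gives $a\Delta\sum_{k\in\Z}\chi(ak\Delta-t)=1$. The bracket is therefore bounded by $C(1+\dist(t,\partial I))^{-2}$, and the supremum in $a$ of the right-hand side is $O_P(1)$. Also $a\Delta|D_N(a)|=|I|+O(\Delta)$. Put $\bar J_N(a)=|I|^{-1}\int_I\tilde e(a,t)^2dt$. Since $\sup_a\bar J_N(a)=O_P(1)$, these bounds and (\ref{trunc}) yield
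\[
\sup_a|J_N(a)-\bar J_N(a)|=O_P(1/T).
\]

\noindent{\bf Third step: the limit.} The process $S_N=\sqrt T(\bar J_N-\mathcal I_\theta^\Delta)$ is centered. By Plancherel's formula,
\[
\cov(S_N(a),S_N(a'))=\frac2{1-2r}\int_\R\Big(1-\frac{|t|}{|I|}\Big)_+c_{a,a'}^\Delta(t)^2dt\longrightarrow\frac{4\pi}{1-2r}\int_\R\widehat{\psi_a}^2\,\widehat{\psi_{a'}}^2f_\theta^2 .
\]
A finite linear combination of values of $S_N$ has the form $\sum\lambda_n(\epsilon_n^2-1)$, with independent standard Gaussian $\epsilon_n$. Bounded spectral densities give bounded covariance operators on $L^2(I)$, so $\max|\lambda_n|\le CT^{-1/2}$. Lyapunov's theorem then gives the finite-dimensional convergence.

The same covariance computation for $\partial_a(\tilde e^2)=2\tilde e\,\partial_a\tilde e$ gives $\E(\partial_aS_N(a))^2\le C$. Hence $\E(S_N(a)-S_N(a'))^2\le C|a-a'|^2$, and $S_N$ is tight in the space of continuous functions. Taking logarithms proves (\ref{clt}).

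Finally, uniformly for $0<|\xi|\le\Omega$,
\[
f_\theta^\Delta(\xi)-f_\theta(\xi)=\sigma_K^2\sum_{l\ne0}\Big|\xi+\frac{2\pi l}\Delta\Big|^{-1-2H_K}=2\sigma_K^2\,\zeta(1+2H_K)\Big(\frac\Delta{2\pi}\Big)^{1+2H_K}(1+o(1)).
\]
This proves (\ref{bias}). The last assertions follow from $T\Delta^{2+4H_K}=N\Delta^{3+4H_K}$.\hfill\rule{2mm}{2mm}

\subsection{Lemmas on the likelihood}

Let $\TT=\R/(2\pi/\Delta)\Z$. On this circle, $|\xi|$ denotes the distance to $0$, and $e_k(\xi)=e^{ik\Delta\xi}$. The increments $Y_k=\Delta^{-1}(X((k+1)\Delta)-X(k\Delta))$, $0\le k<N$, satisfy
\[
\E_\theta Y_kY_l=\int_\TT e_k\overline{e_l}\,w_\theta\,d\xi,\qquad w_\theta(\xi)=\frac{4\sin^2(\Delta\xi/2)}{\Delta^2}f_\theta^\Delta(\xi).
\]
We realize them as $Y_k=W(e_k\sqrt{w_\theta})$, where $W$ is now a Hermitian white noise on $\TT$. Thus $\E\,W(h)\overline{W(h')}=\langle h,h'\rangle$ and $\overline{W(h)}=W(h^\sharp)$, where $h^\sharp(\xi)=\overline{h(-\xi)}$.

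We first collect some elementary bounds, all uniform on $\overline\Theta_K$. On $[-\pi/\Delta,\pi/\Delta]$, the term $\mathcal A=f_\theta^\Delta-f_\theta$ depends on $\theta$ only through $p_K$, and
\[
\mathcal A\le C\Delta^{1+2H_K}\le Cf_\theta,\qquad|\partial_\xi\mathcal A|\le C\Delta^{2+2H_K},\qquad|\nabla_{p_K}\mathcal A|\le C\Delta .
\]
Hence $w_\theta\asymp|\xi|^{1-2H_0}$ for $|\xi|\le1$, and $w_\theta\asymp|\xi|^{1-2H_K}$ for $|\xi|\ge1$.

We call {\em weight} any function $w=(w_\theta+w_{\theta'})/2$ with $\theta,\theta'\in\overline\Theta_K$. Its singular set $S$ consists of $0$ and the points $\pm\omega_j,\pm\omega_j'$. With $q=1-2\delta<1$, every weight satisfies
\begin{equation}\label{W}
\frac{w(\eta)}{w(\xi)}\le C\max\Big(\frac{|\eta|}{|\xi|},\frac{|\xi|}{|\eta|}\Big)^q,\qquad|\partial_\xi\log w(\xi)|\le\frac C{|\xi|}\quad(\xi\notin S).
\end{equation}
Indeed, both inequalities hold for each $w_\theta$ and are preserved by sums.

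Let $\theta'=\theta+R_Nu$. Since $f_\theta\ge c$ on $(0,2\oo]$, the mean value theorem gives
\begin{equation}\label{low}
\log\frac{w_{\theta'}}{w_\theta}=(1+O(\Delta))\log\frac{f_{\theta'}}{f_\theta}+O(\Delta)\,|p_K'-p_K|\qquad\text{on }(0,2\oo].
\end{equation}
On $[\oo,\pi/\Delta]$ we have $f_\theta^\Delta(\xi)=e^{s_K}\Delta^{1+2H_K}F_{H_K}(\Delta\xi)$, so
\begin{equation}\label{high}
\log\frac{w_{\theta'}}{w_\theta}(\xi)=\frac{y_K}{\sqrt N}+\log\frac{F_{H_K'}}{F_{H_K}}(\Delta\xi),\qquad\text{where }\ \partial_H\log F_H(\lambda)=-2\log\lambda+O(1)\ \text{ on }(0,\pi].
\end{equation}
Writing $\ell_j(\xi)=s_j-(2H_j+1)\log\xi$, we have for $\xi>0$
\begin{equation}\label{ell}
\log f_\theta=\ell_0+\sum_{j=1}^K(\ell_j-\ell_{j-1})\1_{\{\xi\ge\omega_j\}},\qquad
\ell_j-\ell_{j-1}=2\pi\big(\gamma_j-\kappa_j\omega_j\log(\xi/\omega_j)\big).
\end{equation}
Note also that $|p_K'-p_K|=o(1)|u|/\sqrt T$, because $\sqrt\Delta\log\Delta\to0$.

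Let $\mathcal P$ be the span of $e_0,\dots,e_{N-1}$, and let $\Pi_w$ be the orthogonal projection of $L^2(\TT)$ onto $\sqrt w\,\mathcal P$. The reproducing kernel of $\mathcal P$ is
\[
d_\xi(\eta)=\frac\Delta{2\pi}\sum_{k=0}^{N-1}e_k(\eta-\xi),\qquad\|d_\xi\|^2=\frac T{2\pi},\qquad|d_\xi(\eta)|\le\min\Big(T,\frac1{|\eta-\xi|}\Big).
\]
That of $\sqrt w\,\mathcal P$ is $k_\xi=\Pi_w\big(d_\xi\sqrt{w(\xi)/w}\big)$, since $\langle h,k_\xi\rangle=h(\xi)$ for $h\in\sqrt w\,\mathcal P$. Comparing the kernels of two weights in $L^2$ is a standard idea for orthogonal polynomials; see Lubinsky (2009). We need a version which is uniform in $\Delta$.

\begin{lem}\label{L1}
For every weight $w$,
\[
\|k_\xi\|^2\le CT\big(1+|T\xi|^{-q}\big)\quad(\xi\ne0),\qquad\|k_\xi-d_\xi\|^2\le\frac C{\dist(\xi,S)}\quad(\xi\notin S).
\]
\end{lem}

\begin{dem}
Put $\varrho=\sqrt{w/w(\xi)}$ and $F=\{|\eta|<|\xi|/2\}\cup\{|\eta|>2|\xi|\}$. By (\ref{W}),
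\begin{equation}\label{far}
\int_F(\varrho^2+\varrho^{-2})|d_\xi|^2\le\frac C{|\xi|^2}\int_0^{|\xi|/2}\Big(\frac{|\xi|}\eta\Big)^qd\eta+C\int_{2|\xi|}^\infty\Big(\frac\eta{|\xi|}\Big)^q\frac{d\eta}{\eta^2}\le\frac C{|\xi|}.
\end{equation}
Outside $F$ we have $\varrho\asymp1$. Since $\|k_\xi\|\le\|d_\xi/\varrho\|$, this proves the first bound for $T|\xi|\ge1$. For $T|\xi|<1$, it follows from $|d_\xi(\eta)|\le C\min(T,1/|\eta|)$ and $\varrho(\eta)^{-2}\le C|T\xi|^{-q}(|T\eta|^q+|T\eta|^{-q})$.

Next, $\varrho\,d_\xi\in\sqrt w\,\mathcal P$, so $k_\xi-d_\xi=\Pi_w((\varrho^{-1}-\varrho)d_\xi)+(\varrho-1)d_\xi$. Hence
\[
\|k_\xi-d_\xi\|^2\le4\int(\varrho-\varrho^{-1})^2|d_\xi|^2 .
\]
Let $D=\dist(\xi,S)\le|\xi|$. For $|\eta-\xi|\le D/2$, (\ref{W}) gives $|\varrho-\varrho^{-1}|\le C|\eta-\xi|/|\xi|$, so this region contributes at most $CD/|\xi|^2\le C/D$. The rest of $\TT\setminus F$ contributes at most $C/D$, and so does $F$ by (\ref{far}).
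\end{dem}

For an even real function $g$ with $gw$ integrable, define the self-adjoint operator $G=G_w(g)$ on $\sqrt w\,\mathcal P$ by $\langle Gh,h'\rangle=\int gh\overline{h'}$. Equivalently, $G=\int g(\xi)\langle\cdot,k_\xi\rangle k_\xi\,d\xi$. Denote by $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_{op}$ the trace, Hilbert--Schmidt and operator norms. Then
\begin{equation}\label{tr}
\tr G_w(g)G_w(g')=\iint g(\xi)g'(\eta)|k_\xi(\eta)|^2d\eta\,d\xi,\qquad\|G\|_1\le\int|g|\,\|k_\xi\|^2d\xi,\qquad\|G\|_2^2=\int\|Gk_\xi\|^2d\xi .
\end{equation}
The first identity, the Cauchy--Schwarz inequality and Lemma \ref{L1} give
\begin{equation}\label{HS}
\|G\|_2\le C\|g\|_N,\qquad\text{where}\quad\|g\|_N^2=T\int_\TT g(\xi)^2\big(1+|T\xi|^{-q}\big)d\xi .
\end{equation}

The operator $G$ commutes with $\sharp$. So it has an orthonormal eigenbasis $h_n=h_n^\sharp$, with eigenvalues $\lambda_n$. Write $h_n=\sqrt w\sum_kc_{nk}e_k$; the $c_{nk}$ are real. The statistics $\sum_kc_{nk}Y_k$ are independent, with variance $1$ under the spectral density $w$ and variance $1+\lambda_n$ under $w(1+g)$. This has two consequences.

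First, under $w$, the log-likelihood ratio of $w(1+g)$ against $w$ is
\begin{equation}\label{LR}
\mathcal L(G)=\frac12\sum_n\Big(\frac{\lambda_n}{1+\lambda_n}W(h_n)^2-\log(1+\lambda_n)\Big).
\end{equation}
Second, take $w=(w_\theta+w_{\theta'})/2$ and $g=\tanh(\frac12\log(w_{\theta'}/w_\theta))$, so that the two densities are $w(1\pm g)$. The Hellinger affinity of the two laws is then ${\rm Aff}=\prod(1-\lambda_n^2)^{1/4}$, and
\begin{equation}\label{aff}
1-\|G\|_2^2\le{\rm Aff}\le\exp\big(-\|G\|_2^2/4\big).
\end{equation}

\begin{lem}\label{L2}
Let $\mathcal C\subset\Theta_K^*$ be compact, $\rho_j\asymp\rho_j^*(\theta)$ and $\Lambda_N(u)=L_N(\theta+R_Nu)/L_N(\theta)$. Uniformly in $\theta\in\mathcal C$, for $u,v\in R_N^{-1}(\Theta_K-\theta)$ with $|u-v|\le1$,
\begin{equation}\label{IK}
\E_\theta\big(\Lambda_N^{1/2}(u)-\Lambda_N^{1/2}(v)\big)^2\le C(1+|u|)^2|u-v|,\qquad\E_\theta\Lambda_N^{1/2}(u)\le Ce^{-c|u|}.
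\end{equation}
\end{lem}

\begin{dem}
{\bf (1) The first inequality.} Let $\theta'=\theta+R_Nu$, $\theta''=\theta+R_Nv$ and $g=\log(w_{\theta'}/w_{\theta''})$. By (\ref{aff}) and (\ref{HS}), it suffices to bound $\|g\|_N^2$. For $\xi\ge\oo$, (\ref{high}) gives $|g|\le C(1+|\log\Delta\xi|)|u-v|/\sqrt N$. For $\xi\le\oo$, (\ref{low}) and (\ref{ell}) give
\[
|g(\xi)|\le C(1+|\log\xi|)\frac{|u-v|}{\sqrt T}+C(1+|u|)\sum_j\big(|\gamma_j(\theta)|+T^{-1/3}\big)\1_{I_j}(\xi),
\]
where $I_j$ is the interval between $\omega_j'$ and $\omega_j''$. Its length is at most $\rho_j|u-v|$, and $T\rho_j(\gamma_j^2+T^{-2/3})\le C$. Integration gives the result.

\medskip
\noindent{\bf (2) A lower bound for $\|G\|_2$.} Let $\theta'=\theta+R_Nu$, and let $w,g,G$ be as in (\ref{aff}). Consider the intervals $J\subset(0,\pi/\Delta)$ and the numbers $\varepsilon\in[0,1]$ such that $\log(w_{\theta'}/w_\theta)$ is either $\ge\varepsilon$ on $J$ or $\le-\varepsilon$ on $J$. Let $\mathcal E$ be the supremum of $T|J|\varepsilon^2$ over these pairs. We claim that
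\begin{equation}\label{lowHS}
\|G\|_2^2\ge c\,\mathcal E-C .
\end{equation}
At the cost of a factor $2K+1$, we may suppose that $J$ does not meet $S$. We may also suppose that $T|J|\varepsilon^2$ exceeds a large constant. For $\xi$ in the middle third of $J$, Lemma \ref{L1} gives $\|k_\xi\|^2\ge T/(4\pi)$ and $\int_{\TT\setminus J}|k_\xi|^2\le C/|J|$. Now $|g|\le1$ everywhere, while on $J$ the function $g$ has constant sign and $|g|\ge\varepsilon/3$. Hence
\[
|\langle Gk_\xi,k_\xi\rangle|\ge\frac\varepsilon3\|k_\xi\|^2-\frac C{|J|}\ge\frac\varepsilon6\|k_\xi\|^2 .
\]
Thus $\|Gk_\xi\|^2\ge cT\varepsilon^2$, and the last identity in (\ref{tr}) gives (\ref{lowHS}). By (\ref{aff}), it remains to prove $|u|\le C(1+\mathcal E)$.

\medskip
\noindent{\bf (3) The coordinates $u_K$.} By (\ref{high}), $\sqrt N\log(w_{\theta'}/w_\theta)(\xi)=y_K+x_K\chi(\Delta\xi)$ with $\chi(\lambda)=-2\log\lambda+O(1)$. Fix $\lambda_0>0$ so small that $\inf_{[\lambda_0,2\lambda_0]}\chi\ge2+\sup_{[1,2]}\chi$. On one of these two intervals, $y_K+x_K\chi$ has constant sign and modulus at least $|x_K|$. If $|y_K|\ge C|x_K|$, it has constant sign and modulus at least $|y_K|/2$ on $[1,2]$. Hence $\mathcal E\ge c\min(|u_K|^2,N)$. Since $|u_K|\le CN$, we get $|u_K|\le C(1+\mathcal E)$.

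\medskip
\noindent{\bf (4) The other coordinates.} Fix $\varepsilon_0\in(0,1)$, small compared with the widths of the bands on $\mathcal C$.

Suppose first that $|\theta'-\theta|\ge\varepsilon_0$. Such pairs form a compact subset of $\mathcal C\times\overline\Theta_K$. For each of them $f_\theta\ne f_{\theta'}$, because $f_\theta$ has $K$ real changes. So $\log(f_{\theta'}/f_\theta)$ does not vanish on some closed interval of $(0,2\oo)$ free of change frequencies, and this persists for nearby pairs. Compactness and (\ref{low}) give $\mathcal E\ge cT$. This is enough, since the coordinates other than $u_K$ are $O(T)$.

Suppose now that $|\theta'-\theta|<\varepsilon_0$. We use the following elementary fact. An interval in $[\uo/4,2\oo]$ of length $l$, with an endpoint at $\xi_0$, contains an interval of length $cl$ on which $A+B\log(\xi/\xi_0)$ has constant sign and modulus at least $c(|A|+|B|l)$.

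Let $\bar p=\max_{j\le K}|p_j'-p_j|$. For an index $j$ achieving the maximum, apply this fact to $\ell_j'-\ell_j$, on an interval of fixed length common to the $j$-th bands of $\theta$ and $\theta'$. With (\ref{low}) we get $\mathcal E\ge cT\bar p^2$. This controls $u_0,\dots,u_{K-1}$.

Finally, let $l=|\omega_j'-\omega_j|=\rho_j|z_j|$. Between these two frequencies, $\log(f_{\theta'}/f_\theta)=\pm(\ell_j-\ell_{j-1})+O(\bar p)$. Since $|\gamma_j|+|\kappa_j|\ge c$ on $\mathcal C$, formula (\ref{ell}) shows that $\ell_j-\ell_{j-1}$ has constant sign and modulus at least $c(|\gamma_j|+l)$ on a subinterval of length $cl$. If $\bar p$ is less than a small multiple of $|\gamma_j|+l$, then (\ref{low}) gives
\[
\mathcal E\ge cTl(|\gamma_j|+l)^2 .
\]
Otherwise the same bound follows from $\mathcal E\ge cT\bar p^2$. Since $T\rho_j\gamma_j^2+T\rho_j^3\ge c$, we obtain $\mathcal E\ge c|z_j|$ whenever $|z_j|\ge1$.
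\end{dem}

The next lemma solves the limiting problem at a jump. The functions $(s/(1-s))^{i\gamma}$ are classical in the theory of the finite Hilbert transform (Koppelman and Pincus, 1959). Confluent hypergeometric functions are known to describe orthogonal polynomials near a jump of the weight (Foulqui\'e Moreno {\em et al.}, 2011). Write $\mathcal F\varphi(x)=\int\varphi(s)e^{isx}ds$ and $\mathcal P_\infty=\mathcal FL^2(0,1)$.

\begin{lem}\label{L3}
Let $w_\pm=\bar w\,e^{\pm\pi\gamma}$, with $\bar w>0$ and $\gamma\ne0$. Let $m_v=w_-\1_{(-\infty,v)}+w_+\1_{[v,\infty)}$, and let $\Pi^v$ be the orthogonal projection of $L^2(\R)$ onto $\sqrt{m_v}\,\mathcal P_\infty$. Then
\[
\Pi^v\Big(\frac{\mathcal F\1_{[0,1]}(\cdot-v)}{2\pi\sqrt{m_v}}\Big)=\frac{\sqrt{m_v}\ \Phi_\gamma(\cdot-v)}{2\pi\bar w},
\]
and this function has squared norm $\gamma/(w_+-w_-)$.
\end{lem}

\begin{dem}
The space $\mathcal P_\infty$ is invariant under translations, so we take $v=0$. Let $\phi(s)=(s/(1-s))^{i\gamma}$ on $(0,1)$. The function $\Psi(z)=(z/(z-1))^{i\gamma}$ is bounded and analytic off $[0,1]$, and tends to $1$ at infinity. Its boundary values on $(0,1)$ are $\Psi(s\pm i0)=e^{\pm\pi\gamma}\phi(s)$. By Cauchy's formula,
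\[
\mathcal K(z):=\frac1{2\pi i}\int_0^1\frac{\phi(s)}{s-z}\,ds=\frac{\Psi(z)-1}{2\sinh\pi\gamma}.
\]
Letting $z\to\infty$ gives $\int\phi=\pi\gamma/\sinh\pi\gamma$. The images under $\mathcal F^{-1}$ of $\Phi_\gamma\1_{\{x<0\}}$ and $\Phi_\gamma\1_{\{x>0\}}$ are $\mathcal K(\cdot+i0)$ and $-\mathcal K(\cdot-i0)$. Hence, on $(0,1)$,
\[
\mathcal F^{-1}(m_0\Phi_\gamma)=\frac{w_-(e^{\pi\gamma}\phi-1)-w_+(e^{-\pi\gamma}\phi-1)}{2\sinh\pi\gamma}=\bar w .
\]
So $m_0\Phi_\gamma-\bar w\,\mathcal F\1_{[0,1]}$ is orthogonal to $\mathcal P_\infty$, which is the first assertion. Pairing with $\Phi_\gamma$ gives $\int m_0|\Phi_\gamma|^2=2\pi^2\bar w\gamma/\sinh\pi\gamma$, and the second assertion follows.
\end{dem}

The last lemma is the method of Ibragimov and Has'minskii (1981, Theorems I.5.2 and I.10.2). We prove it in the form that we use.

\begin{lem}\label{L4}
Let $\mathbb U_N\subset\R^d$ be open sets which contain any given ball for large $N$. Let $\Lambda_N$ be positive continuous random fields on $\mathbb U_N$ which satisfy (\ref{IK}), with $\Lambda_N(0)=1$ and $\E\Lambda_N(u)=1$.
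\begin{enumerate}
\item The moments of $\int u\Lambda_N/\int\Lambda_N$ are bounded in terms of $d$ and of the constants in (\ref{IK}).
\item Suppose that the finite-dimensional distributions of $\Lambda_N$ converge to those of a continuous field $\Lambda$. Let $\phi_N$ be deterministic vector-valued functions with $|\phi_N(u)|\le C(1+|u|)$ and $\phi_N\to\phi$ almost everywhere. Then $\int\phi_N\Lambda_N\loi\int\phi\Lambda$.
\end{enumerate}
\end{lem}

\begin{dem}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{L1c}
\E|\Lambda_N(u)-\Lambda_N(v)|\le C(1+|u|)|u-v|^{1/2}\qquad(|u-v|\le1).
\end{equation}
Cut $\{n-1\le|u|<n\}\cap\mathbb U_N$ into at most $C(n/\varepsilon)^d$ cells of diameter at most $\varepsilon\le1$. Comparing the integral with a Riemann sum, and using the subadditivity of the square root, we get
\[
\E\Big(\int_{n-1\le|u|<n}\Lambda_N\Big)^{1/2}\le Cn^{(d+1)/2}\varepsilon^{1/4}+C(n/\varepsilon)^de^{-cn}.
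\]
Take $\varepsilon=e^{-cn/(2d)}$ and sum over the shells. With a new constant $c$,
\begin{equation}\label{tail}
\E\Big(\int_{|u|\ge n}(1+|u|)\Lambda_N\Big)^{1/2}\le Ce^{-cn}.
\end{equation}
Applying (\ref{L1c}) on the ball $|u|<\varepsilon$ gives $\mathbb P(\int\Lambda_N<c\,\varepsilon^d)\le C\varepsilon^{1/2}$. The expectation of $\int_{|u|\ge n}\Lambda_N/\int\Lambda_N$ is therefore at most $C\varepsilon^{1/2}+C\varepsilon^{-d/2}e^{-cn}$. For a suitable $\varepsilon$ this is exponentially small in $n$, and Jensen's inequality proves the first assertion.

By Fatou's lemma, $\Lambda$ satisfies (\ref{L1c}) and the second inequality of (\ref{IK}), hence also (\ref{tail}). So we may restrict both integrals to a ball. There we may replace $\phi_N$ by $\phi$, since $\E\Lambda_N=1$. By (\ref{L1c}), we may then replace $\Lambda_N$ and $\Lambda$ by fields which are constant on the cells of a fine grid. The finite-dimensional convergence concludes the proof.
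\end{dem}

\subsection{Proofs of Section 3}

\begin{dem}[ of Theorem \ref{T2}]
We consider finitely many values of $u$. Let $\omega_{j,N}$ be the change frequencies of $\theta_N$, and let $\theta'=\theta_N+R_Nu$. For $t\in[0,1]$, let $\theta^t$ be obtained from $\theta_N$ by moving $\omega_{j,N}$ to $\xi_{j,t}=\omega_{j,N}+tz_j/T$ for each jump $j$ of $\theta$, all other coordinates being unchanged. Write $w_t=w_{\theta^t}$ and
\[
A_u=G_{w_0}\Big(\frac{w_1}{w_0}-1\Big),\qquad B_u=G_{w_0}(g_u),\qquad g_u=\frac{w_{\theta'}-w_1}{w_0}.
\]
Then $\log\Lambda_N(u)=\mathcal L(A_u+B_u)$.

\medskip
\noindent{\bf First step: the bands and the kinks.} Let $I,I'$ be symmetric sets, each a union of at most two intervals, with $1\le T|I|\le T|I'|$. We claim that
\begin{equation}\label{szego}
\tr G_{w_0}(\1_I)G_{w_0}(\1_{I'})=\frac T{2\pi}|I\cap I'|+O\big((T|I|)^{2/3}\big).
\end{equation}
Let $M\ge1$. If $\dist(\xi,S\cup\partial I')\ge M/T$, Lemma \ref{L1} gives $\int_{I'}|k_\xi|^2=\frac T{2\pi}\1_{I'}(\xi)+O(TM^{-1/2})$. By the same lemma, the other points $\xi\in I$ contribute $O(M)$ to the double integral in (\ref{tr}). Taking $M=(T|I|)^{2/3}$ proves the claim.

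For $\varphi=(\varphi_0,\varphi_\infty,(\varphi_j)_{j\ \rm kink})$ in $L^2(0,\oo)\oplus L^2(0,\pi)\oplus\bigoplus_jL^2(\R)$, put
\[
g[\varphi](\xi)=\sqrt{2\pi}\,\Big(\frac{\varphi_0(|\xi|)}{\sqrt T}+\frac{\varphi_\infty(\Delta|\xi|)}{\sqrt N}+\sum_{j\ \rm kink}\frac{\varphi_j\big((|\xi|-\omega_{j,N})/\rho_j\big)}{\sqrt{T\rho_j}}\Big).
\]
At a kink, $\rho_j\to0$ and $T\rho_j\to\infty$. The three scales $\rho_j$, $1$ and $1/\Delta$ are thus separated, and distinct kinks lie at distinct points. So when $\varphi,\varphi'$ are step functions, (\ref{szego}) gives
\begin{equation}\label{step}
\tr G_{w_0}(g[\varphi])G_{w_0}(g[\varphi'])\to2\langle\varphi,\varphi'\rangle,\qquad\text{while}\quad\|G_{w_0}(g[\varphi])\|_{op}\le\sup|g[\varphi]|\to0 .
\end{equation}
Define $\varphi^u$ by
\[
\varphi_0^u=\sum_{j<K}\frac{y_j-2x_j\log\xi}{\sqrt{2\pi}}\1_{[\omega_j,\omega_{j+1})},\qquad
\varphi^u_\infty=\frac{y_K+x_K\partial_H\log F_{H_K}}{\sqrt{2\pi}},\qquad
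\varphi_j^u(x)=(\mu_j+\nu_jx)\big(\1_{\{x\ge z_j\}}-\1_{\{x\ge0\}}\big).
\]
We check that $\|g_u-g[\varphi^u]\|_N\to0$. We have $g_u=(w_1/w_0)(w_{\theta'}/w_1-1)$. The first factor is bounded. It equals $1$ outside a set of measure $O(1/T)$, on which the second factor is $O(T^{-1/2})$, so it can be dropped. For the second factor we use (\ref{high}) on $[\oo,\pi/\Delta]$. On $(0,\oo)$ we use (\ref{low}) and
\[
\log\frac{f_{\theta'}}{f_{\theta^1}}=\sum_{j=0}^K(\ell_j'-\ell_j)\1_{[\omega_j',\omega_{j+1}')}+\sum_{j\ \rm kink}(\ell_j-\ell_{j-1})\big(\1_{\{\xi\ge\omega_j'\}}-\1_{\{\xi\ge\omega_{j,N}\}}\big).
\]
By (\ref{ell}) and (R), locally uniformly in $x$,
\[
(\ell_j-\ell_{j-1})(\omega_{j,N}+\rho_jx)=\sqrt{2\pi/(T\rho_j)}\ \big(\mu_j+\nu_jx+o(1)\big).
\]
On $(0,\oo)$, the terms involving $u_K$ have norm $O(\sqrt\Delta\,|\log\Delta|)$, both in $g_u$ and in $g[\varphi^u]$. It remains to linearize the exponential. This is justified by dominated convergence: near the origin, in the variable $\xi$ or $\lambda=\Delta\xi$, the rescaled integrands are bounded by an arbitrarily small negative power, and $q<1$. This proves $\|g_u-g[\varphi^u]\|_N\to0$.

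For a step function $\varphi$, a change of variables gives $\limsup\|g[\varphi^u-\varphi]\|_N\le C\|\varphi^u-\varphi\|$. Approximating $\varphi^u$ by step functions, we deduce from (\ref{HS}) and (\ref{step}) that
\begin{equation}\label{Bu}
\|B_u\|_{op}\to0,\qquad\tr B_uB_{u'}\to2\langle\varphi^u,\varphi^{u'}\rangle .
\end{equation}
In the notation of (\ref{LR}), let $Q(B)=\sum\lambda_n(W(h_n)^2-1)$. This form is linear in $B$ and has variance $2\|B\|_2^2$. Taylor's formula gives $\mathcal L(B_u)=\frac12Q(B_u)-\frac14\|B_u\|_2^2+o_P(1)$. By (\ref{Bu}) and Lyapunov's theorem, $\mathcal L(B_u)$ converges to a Gaussian field with mean $-\frac12\|\varphi^u\|^2$ and covariance $\langle\varphi^u,\varphi^{u'}\rangle$. This is the logarithm of the product of the band and kink factors of $\Lambda$.

\medskip
\noindent{\bf Second step: the jumps.} Let $\Sigma_t$ be the covariance matrix of $Y$ under $\theta^t$. Put $\mathbf e_j=(e_k(\xi_{j,t}))_{0\le k<N}$ and $D_{j,t}=w_t(\xi_{j,t}+)-w_t(\xi_{j,t}-)$. Then
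\[
\frac{d\Sigma_t}{dt}=-\sum_{j\ \rm jump}\frac{z_j}TD_{j,t}\ 2\operatorname{Re}(\mathbf e_j\mathbf e_j^*),\qquad
\frac d{dt}\log L_N(\theta^t)=\sum_{j\ \rm jump}\frac{z_j}TD_{j,t}\big(\mathbf e_j^*\Sigma_t^{-1}\mathbf e_j-|\mathbf e_j^*\Sigma_t^{-1}Y|^2\big).
\]
The polynomial $P=\sum_l(\Sigma_t^{-1}\overline{\mathbf e_j})_l\,e_l$ satisfies $\int e_k\overline Pw_t=e_k(\xi_{j,t})$ for $0\le k<N$. Hence $\sqrt{w_t}P=\Pi_{w_t}(d_{\xi_{j,t}}/\sqrt{w_t})$, and its squared norm is $\mathbf e_j^*\Sigma_t^{-1}\mathbf e_j$. Also $\mathbf e_j^*\Sigma_t^{-1}Y=W(P\sqrt{w_0})$. With $h_{j,t}=T^{-1/2}\Pi_{w_t}(d_{\xi_{j,t}}/\sqrt{w_t})$, we obtain the exact formula
\begin{equation}\label{score}
\mathcal L(A_u)=\sum_{j\ \rm jump}z_j\int_0^1D_{j,t}\Big(\|h_{j,t}\|^2-\big|W\big(h_{j,t}\sqrt{w_0/w_t}\big)\big|^2\Big)dt .
\end{equation}
The norms $\|h_{j,t}\|$ are bounded, by Lemma \ref{L1}.

Fix $j$ and $t$, and put $v=tz_j$. Define the isometry $\mathcal D:L^2(\TT)\to L^2(\R)$ by
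\[
\mathcal Dh(x)=T^{-1/2}h(\omega_{j,N}+x/T)\,\1_{\{|x|\le\pi N\}} .
\]
Let $m^N(x)=w_t(\omega_{j,N}+x/T)$. Then $m^N\to m_v$ almost everywhere, with $w_\pm=\omega_j^2f_\theta(\omega_j\pm)$ and $\gamma=\gamma_j$ in Lemma \ref{L3}. For $|x|\le T\uo/2$ we have $m^N\asymp1$. By (\ref{W}), the integral of $(m^N+1/m^N)x^{-2}$ over $T\uo/2\le|x|\le\pi N$ is $O(1/T)$.

For a bounded interval $I$, the geometric sum
\[
E_I(x)=\frac1N\sum_{k/N\in I}e^{ikx/N}\,\1_{\{|x|\le\pi N\}}
\]
is bounded by $C/(1+|x|)$ and tends pointwise to $\mathcal F\1_I$. The preceding bounds therefore give
\[
(m^N)^{\pm1/2}E_I\longrightarrow m_v^{\pm1/2}\mathcal F\1_I\qquad\text{in }L^2(\R).
\]
If $I\subset[0,1)$, then $(m^N)^{1/2}E_I$ lies in the range of the orthogonal projection $\mathcal D\Pi_{w_t}\mathcal D^*$. If $I\cap[0,1)=\emptyset$, then $(m^N)^{-1/2}E_I$ lies in its kernel. The limits of these functions span dense subspaces of the range and of the kernel of $\Pi^v$. Hence $\mathcal D\Pi_{w_t}\mathcal D^*\to\Pi^v$ strongly.

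The same bounds give $\mathcal D(T^{-1/2}d_{\xi_{j,t}}/\sqrt{w_t})\to\mathcal F\1_{[0,1]}(\cdot-v)/(2\pi\sqrt{m_v})$ in $L^2$. Moreover $w_0/w_t$ is bounded, and after rescaling it tends to $m_0/m_v$. Lemma \ref{L3} now yields
\begin{equation}\label{hlim}
D_{j,t}\|h_{j,t}\|^2\to\gamma_j,\qquad\mathcal D\big(h_{j,t}\sqrt{w_0/w_t}\big)\to\frac{\sqrt{m_0}\ \Phi_{\gamma_j}(\cdot-v)}{2\pi\bar w}\quad\text{in }L^2(\R).
\end{equation}
The functions $h_{j,t}\sqrt{w_0/w_t}$ thus concentrate at the distinct positive points $\omega_j$. They are asymptotically orthogonal for distinct $j$, and asymptotically orthogonal to all their images under $\sharp$. So the Gaussian variables in (\ref{score}) converge jointly to circular ones, independent for distinct $j$. Since $D_{j,t}\to2\bar w\sinh\pi\gamma_j$, the limit of $D_{j,t}|W(h_{j,t}\sqrt{w_0/w_t})|^2$ is $\gamma_j|\mathcal G_{\gamma_j}(tz_j)|^2$.

The limit in (\ref{hlim}) is continuous in $t$, and the convergence is bounded. Hence the $L^1$ distance between the integral in (\ref{score}) and its Riemann sums tends to $0$, when first $N\to\infty$ and then the mesh tends to $0$. It follows that $\mathcal L(A_u)\loi\sum_j\log\Lambda^{\rm jump}_{\gamma_j}(z_j)$, jointly in $u$.

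\medskip
\noindent{\bf Third step: additivity and independence.} By (\ref{tr}) and Lemma \ref{L1}, $\|A_u\|_1\le C$. Also $1+A_u\ge\inf(w_1/w_0)\ge c$. Dropping the index $u$, we have $\|AB\|_1\to0$ by (\ref{Bu}), and $1+A+B=(1+A)(1+B)-AB$. Therefore
\begin{gather*}
\log\det(1+A+B)-\log\det(1+A)-\log\det(1+B)\to0,\\
\big\|(1+A+B)^{-1}-(1+A)^{-1}-(1+B)^{-1}+1\big\|_1\to0 .
\end{gather*}
A quadratic form in a standard Gaussian vector has $L^1$ norm at most the trace norm of its matrix. Hence $\mathcal L(A+B)=\mathcal L(A)+\mathcal L(B)+o_P(1)$.

A Riemann sum for (\ref{score}) involves a fixed number of variables $W(h)$. Let $\Pi'$ be the projection onto the orthogonal complement of these functions $h$ and of the $h^\sharp$. Extend $B$ by zero to $L^2(\TT)$. Then $Q(\Pi'B\Pi')$ is independent of the Riemann sum, and $\|B-\Pi'B\Pi'\|_2\le C\|B\|_{op}\to0$. So the limits found in the first two steps hold jointly and are independent.
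\end{dem}

\begin{dem}[ of Theorem \ref{T3}]
We have $R_N^{-1}(\widehat\theta_N-\theta_N)=\int u\Lambda_N/\int\Lambda_N$, the integrals being over $\mathbb U_N=R_N^{-1}(\Theta_K-\theta_N)$. Both assertions follow from Lemma \ref{L2}, Theorem \ref{T2} and Lemma \ref{L4}. Since $\Lambda$ is a product, the limit is computed factor by factor. For a fixed $\theta$, take $\rho_j=(2\pi\kappa_j^2T)^{-1/3}$ at the kinks, so that $(\mu_j,\nu_j)=(0,\pm1)$.
\end{dem}

\begin{dem}[ of Theorem \ref{T4}]
By a diagonal argument, an upper bound for $\lim_\varepsilon\limsup_N\mathcal R_{N,\varepsilon}$ follows from a bound on the limiting risk of one estimator along all sequences and subsequences $\theta_N\to\theta$. After a further extraction, we may assume (R).

\medskip
\noindent{\bf First step: the first five cases.} By Theorem \ref{T3}, the normalized risk of $\widehat\theta_N$ tends to $\mathcal V(\theta)$ along every such sequence. This gives the upper bound. The same holds at all points near $\theta$, so $\mathcal V$ is continuous there.

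For the lower bound, take the uniform prior on the ball $\mathcal B$ with center $\theta$ and small radius $\varepsilon$. For each fixed $\theta'\in\mathcal B$, Lemma \ref{L4} applies with $\mathbb U_N=R_N^{-1}(\mathcal B-\theta')$. So the normalized risk at $\theta'$ of the corresponding Bayes estimator tends to $\mathcal V(\theta')$. The minimax risk is at least the Bayes risk, and Fatou's lemma gives $\liminf_N\mathcal R_{N,\varepsilon}\ge|\mathcal B|^{-1}\int_{\mathcal B}\mathcal V$. Now let $\varepsilon\to0$.

At a jump, let only $\omega_j$ vary. By the formula for the score and (\ref{hlim}) at $t=0$, the Fisher information $i_N$ is $O(T^2)$, and
\[
i_N/T^2\to\gamma_j^2\operatorname{var}|\mathcal G_{\gamma_j}(0)|^2=\gamma_j^2,
\]
because $\mathcal G_\gamma(0)$ is standard circular Gaussian. Take a smooth prior density $\varpi$, supported in a small interval around $\omega_j$, with $\int\varpi'^2/\varpi<\infty$. The van Trees inequality (Gill and Levit, 1995) states that the Bayes risk is at least $(\int i_N\varpi+\int\varpi'^2/\varpi)^{-1}$. Letting $N\to\infty$ and shrinking the interval gives $\mathcal V(\theta)\ge\gamma_j^{-2}$.

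\medskip
\noindent{\bf Second step: the lower bound at a kink.} Put $\kappa=\kappa_j(\theta)$, $\rho=(2\pi\kappa^2T)^{-1/3}$ and $t_N(\theta')=-\gamma_j(\theta')/(\kappa\rho)$. We normalize risks by $\rho^{-2}$, so the value to be obtained is $\mathfrak m$.

Suppose that $\theta_N\to\theta$ and $t_N(\theta_N)\to t\in\R$. Then (R) holds at the index $j$, with $\rho_j=\rho$ and $(\mu_j,\nu_j)=\pm(t,1)$. The corresponding factor of $\Lambda$ has the law of the likelihood ratio of $t+z_j$ against $t$ in the model (\ref{wn}). Moreover, since $T^{-1/2}=o(\rho)$,
\begin{equation}\label{tN}
t_N(\theta_N+R_Nu)\to t+z_j\qquad\text{locally uniformly in }u.
\end{equation}
An example of such a sequence is $\theta_N(t)$, obtained from $\theta$ by adding $\rho t$ to $\omega_j$.

In the model (\ref{wn}), let $\varpi$ be a compactly supported step density, $\tau_\varpi$ the posterior mean and $\mathfrak b(\varpi)$ the Bayes risk. Put $\mathfrak b^*=\sup_\varpi\mathfrak b(\varpi)\le\mathfrak m$. The laws in (\ref{wn}) are mutually equivalent, so $\mathfrak b^*>0$. Give the prior $\varpi$ to the submodel $\theta_N(t)$. By Lemma \ref{L4}, applied on the axis $z_j$, the Bayes estimator of $t$ converges in law to $\tau_\varpi$ under each $t$. By Fatou's lemma, the normalized minimax risk has lower limit at least $\mathfrak b^*$.

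\medskip
\noindent{\bf Third step: a nearly minimax rule in the model (\ref{wn}).} Let $\tau_\infty$ be the posterior mean for Lebesgue measure. Under $t$, the error $\tau_\infty-t$ has the law of $V_t$. Apply Theorem \ref{T3} along $\theta_N(t)$. Since $\rho_j^*(\theta_N(t))\asymp\rho/(1+t^2)$ for large $N$, with constants independent of $t$, we get
\begin{equation}\label{V4}
\E V_t^4\le C(1+t^2)^{-4}.
\end{equation}
In particular $\mathfrak m<\infty$.

Fix $M\ge1$. The laws in (\ref{wn}) are continuous in total variation. So we can cut $[-M,M]$ into finitely many intervals, on each of which the risk of any $[-M,M]$-valued estimator oscillates by at most $1/M$. Let $\varpi$ maximize the upper semicontinuous function $\mathfrak b$ on the simplex of densities which are constant on these intervals. Let $\varpi_1$ be another such density and $\varpi_s=(1-s)\varpi+s\varpi_1$. Denoting average risks by $\mathfrak r$,
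\[
\mathfrak b(\varpi)\ge\mathfrak b(\varpi_s)\ge(1-s)\,\mathfrak b(\varpi)+s\,\mathfrak r(\varpi_1,\tau_{\varpi_s}).
\]
As $s\to0$, $\tau_{\varpi_s}\to\tau_\varpi$ boundedly, whence $\mathfrak r(\varpi_1,\tau_\varpi)\le\mathfrak b(\varpi)$. Taking $\varpi_1$ uniform on each interval in turn, we see that the risk of $\tau_\varpi$ is at most $\mathfrak b^*+1/M$ on $[-M,M]$.

We claim that, for every $t\in\R$,
\begin{equation}\label{glue}
\E_t\big[(\tau_\varpi-t)^2\1_{\{|\tau_\infty|\le M/2\}}\big]+\E_t\big[(\tau_\infty-t)^2\1_{\{|\tau_\infty|\ge M/2\}}\big]\le\mathfrak b^*+C/M .
\end{equation}
The first term has just been bounded for $|t|\le M$. For $|t|>M$, we have $|\tau_\varpi-t|\le2|t|\le4|\tau_\infty-t|$ on the event considered, so this term is at most $16\,\E V_t^2$. The second term is at most $\E V_t^2$ if $|t|\ge M/4$, and at most $16M^{-2}\E V_t^4$ otherwise. So (\ref{glue}) follows from (\ref{V4}).

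The estimator equal to $\tau_\varpi$ if $|\tau_\infty|\le M/2$, and to $\tau_\infty$ otherwise, thus has risk at most $\mathfrak b^*+C/M$. Hence $\mathfrak m=\mathfrak b^*$.

\medskip
\noindent{\bf Fourth step: the upper bound at a kink.} With the same $M$ and $\varpi$, put $\widehat t=t_N(\widehat\theta_N)$ and
\[
\check t=\frac{\int_{\Theta_K}t_N\,\varpi(t_N)\,L_N}{\int_{\Theta_K}\varpi(t_N)\,L_N}\in[-M,M],\qquad
\check\omega_j=\widehat\omega_j+\rho\,(\check t-\widehat t\,)\,\1_{\{|\widehat t|\le M/2\}} .
\]
Let $\theta_N\to\theta$ and $\epsilon_N=(\widehat\omega_j-\omega_{j,N})/\rho$. The normalized error of $\check\omega_j$ is at most $|\epsilon_N|+3M/2$, so its square is uniformly integrable by Theorem \ref{T3}. We may suppose that $t_N(\theta_N)\to t\in[-\infty,\infty]$.

If $t$ is infinite, then $\rho_j^*(\theta_N)=o(\rho)$. By Theorem \ref{T3}, $\epsilon_N\to0$ and $|\widehat t\,|\to\infty$ in probability, so the normalized risk tends to $0$. If $t$ is finite, Lemma \ref{L4} and (\ref{tN}) give
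\[
(\epsilon_N,\widehat t,\check t\,)\loi(\tau_\infty-t,\tau_\infty,\tau_\varpi).
\]
By the portmanteau theorem, the upper limit of the normalized risk is at most the left-hand side of (\ref{glue}). Letting $M\to\infty$ completes the proof.
\end{dem}

\begin{dem}[ of Proposition \ref{P1}]
By (\ref{clt}), the value $k=K$ satisfies the defining inequality with probability tending to $1$. Let $k<K$. On the compact set $\overline\Theta_k$, the map $\theta'\mapsto\mathcal I_{\theta'}$ is continuous for the uniform norm, and $\mathcal I_{\theta'}^\Delta\to\mathcal I_{\theta'}$ uniformly. It is therefore enough to show that $\mathcal I_{\theta'}\ne\mathcal I_\theta$ for every $\theta'\in\overline\Theta_k$.

Suppose that these functions are equal. For $a\in[\beta/\uo,a_{max}]$,
\[
\mathcal I_\theta(a)=\sigma_0^2\,a^{2H_0+1}\int_\R\widehat\psi(\xi)^2|\xi|^{-2H_0-1}d\xi ,
\]
and likewise for $\theta'$, so $p_0'=p_0$. But $f_{\theta'}\ne f_\theta$, because $f_\theta$ has $K$ real changes. Let $\xi_0\in[\uo,\oo]$ be the largest number such that the two densities agree almost everywhere on $(0,\xi_0)$. For small $\varepsilon>0$, they are distinct power functions on $(\xi_0,\xi_0+\varepsilon)$, and their difference has a strict constant sign there. The scale $a=\beta/(\xi_0+\varepsilon)$ lies in $[a_{min},a_{max}]$. Since $\beta=\max\operatorname{supp}\widehat\psi$, it gives $\mathcal I_{\theta'}(a)\ne\mathcal I_\theta(a)$, a contradiction.
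\end{dem}

\end{document}
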